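\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Dense, Stably Finite *-subalgebras]{A Sharp Density Bound for the Existence of Dense, Stably Finite *-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unital C*-algebra of density at most the continuum $\cont$ has a dense, stably finite *-subalgebra. Unless the C*-algebra is subhomogeneous, this subalgebra can be taken to be a free *-algebra, or the group algebra of a free group. The bound is optimal: we construct, in ZFC, a unital C*-algebra of density $\cont^+$ all of whose dense, unital subalgebras are infinite.
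\end{abstract}

\maketitle

\section{Introduction}
\noindent
A unital complex algebra $A$ is called \textit{finite} if $ab=1$ implies $ba=1$ for $a,b\in A$, and \textit{infinite} if this implication fails. It is \textit{stably finite} if all the matrix algebras $M_n(A)$ are finite. Choi asked whether finiteness passes from a normed algebra to its completion \cite[Section~6]{C}, and he asked the same for pre-C*-algebras. Laustsen and White \cite{LW} showed that it does not. Writing $S_\infty$ for the free *-monoid on countably many generators, they used a free product construction to obtain an infinite C*-algebra in which the stably finite *-algebra $\C S_\infty$ is dense.

Further examples have recently come from group theory. Property (T) can be used to produce discrete groups $G$ whose full C*-algebra is infinite (see \cite{E}, and compare \cite[Appendix~A]{FSS}), whereas $\C G$ is always stably finite by a theorem of Kaplansky.

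In all of these examples the C*-algebra is specially chosen. We shall show that it can be prescribed arbitrarily, subject only to a bound on its size, and we shall find the exact bound. The \textit{density} of a normed space is the least cardinality of a dense subset. We write $\cont=2^{\aleph_0}$, and $\cont^+$ for the next cardinal.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Every unital C*-algebra of density at most $\cont$ contains a dense, unital, stably finite *-subalgebra. Every unital Banach algebra of density at most $\cont$ contains a dense, unital, stably finite subalgebra.
\item[{\rm (ii)}] There is a unital, type I C*-algebra of density $\cont^+$ in which every dense, unital subalgebra, self-adjoint or not, is infinite.
\end{enumerate}
\end{theorem}

No axioms beyond ZFC are used. Part (i) covers all separable, unital C*-algebras, including the Toeplitz algebra and the simple, purely infinite Cuntz algebras. It also covers $\mathcal B(\ell^2)$ and the Calkin algebra.

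The proof of (i) moreover identifies all the C*-completions of the algebra used in \cite{LW}. For an infinite cardinal $\lambda$, let $S_\lambda$ be the free *-monoid and $F_\lambda$ the free group on $\lambda$ generators, so that $S_{\aleph_0}=S_\infty$. Recall that a C*-algebra is \textit{subhomogeneous} if there is a finite bound on the dimensions of its irreducible representations.

\begin{theorem}\label{free}
Let $A$ be a unital C*-algebra, and let $\lambda$ be a cardinal with $\aleph_0\le\lambda\le\cont$. The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $A$ has density at most $\lambda$ and is not subhomogeneous;
\item[{\rm (b)}] $A$ has a dense, unital *-subalgebra which is *-isomorphic to $\C S_\lambda$;
\item[{\rm (c)}] $A$ has a dense, unital *-subalgebra which is *-isomorphic to $\C F_\lambda$.
\end{enumerate}
\end{theorem}

The idea of perturbing a generating set until it becomes free is taken from \cite{LW}, where extra free generators are adjoined for this purpose. Here the perturbations must be found inside the given algebra. For Theorem \ref{main}(ii) we build an algebra in which, however the generators are perturbed, the errors cancel exactly in suitable products of differences. The sources of the other techniques are indicated where they are used.

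\section{Preliminaries}
\noindent
All algebras are complex, and a unital subalgebra is one that contains the identity of the ambient algebra. We write $\N=\{1,2,\ldots\}$, and identify each ordinal with the set of smaller ordinals.

We denote the free unital algebra on variables $X_j$ $(j\in J)$ by $\C\langle X_j:j\in J\rangle$, and give it the involution for which each $X_j$ is self-adjoint. Passing to the real and imaginary parts of the generators of $\C S_\lambda$ gives a *-isomorphism
\begin{equation}\label{iso}
\C S_\lambda\cong\C\langle X_\alpha:\alpha<\lambda\rangle
\end{equation}
for each infinite cardinal $\lambda$.

An algebra is a \textit{PI-algebra} if some non-zero polynomial in non-commuting variables vanishes identically on it. By the usual linearization, it then satisfies an identity of the form
\begin{equation}\label{multi}
X_1\cdots X_d+\sum_{\pi\ne\mathrm{id}}c_\pi X_{\pi(1)}\cdots X_{\pi(d)}=0,
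\end{equation}
where $\pi$ runs through the non-trivial permutations of $\{1,\ldots,d\}$. Such an algebra cannot contain a system of non-zero matrix units $(e_{j,k})_{0\le j,k\le d}$, because the substitution $X_j=e_{j-1,j}$ would give $e_{0,d}=0$. The following facts are well known.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Every free unital algebra is stably finite.
\item[{\rm (ii)}] Every unital PI-algebra is stably finite.
\item[{\rm (iii)}] A C*-algebra is a PI-algebra if and only if it is subhomogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ and $b$ be square matrices over a free algebra with $ab=1$. Their constant terms are mutually inverse scalar matrices, so the idempotent $p=1-ba$ has zero constant term. For each $k\in\N$ it follows that $p=p^k$ has no terms of degree less than $k$. Hence $p=0$.

(ii) If $A$ is a PI-algebra, then so is $M_n(A)$ for each $n\in\N$, by a theorem of Procesi and Small \cite{PS}. If $a,b\in M_n(A)$ satisfied $ab=1\ne ba$, then, as Jacobson observed \cite{Ja}, the elements $b^j(1-ba)a^k$ $(j,k\ge0)$ would be an infinite system of non-zero matrix units. We have seen that this is impossible.

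(iii) If all irreducible representations of $A$ have dimension at most $k$, then every alternating multilinear polynomial of degree $k^2+1$ vanishes in each of them, and hence on $A$. Conversely, suppose that $A$ satisfies \eqref{multi}. The image of an irreducible representation on a Hilbert space $H$ is dense in $\mathcal B(H)$ in the weak operator topology, for which multiplication is separately continuous. Thus $\mathcal B(H)$ satisfies \eqref{multi}, and so $\dim H\le d$.
\end{proof}

Klee \cite{K} used an analytic curve to show that a separable Banach space is not the union of fewer than $\cont$ closed hyperplanes (see also \cite{GK}). We shall apply his idea to the zero sets of non-linear functions, and for this we need a curve with dense range.

\begin{lemma}\label{curve}
Let $E$ be a separable, closed, real-linear subspace of a complex Banach space $A$. Then there is an entire function $\psi\colon\C\to A$ such that $\psi(\R)$ is a dense subset of $E$.
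\end{lemma}

\begin{proof}
Take a sequence $(x_n)$ in $E$ each of whose tails is dense in $E$. Choose $k_n\ge1$ with $\exp(-k_n)\|x_n\|\le2^{-n}$, and set
$$\psi(z)=\sum_{n=1}^\infty\exp\bigl(-k_n(z-n)^2\bigr)x_n\qquad(z\in\C).$$
On any bounded set we have $\operatorname{Re}\bigl((z-n)^2\bigr)\ge1$ for all large $n$. The series therefore converges locally uniformly, so that $\psi$ is entire and $\psi(\R)\subset E$. Finally,
$$\|\psi(m)-x_m\|\le\sum_{n\ne m}2^{-n}\exp\bigl(1-(m-n)^2\bigr)\qquad(m\in\N),$$
and the right-hand side tends to $0$ as $m\to\infty$ by dominated convergence.
\end{proof}

In Section 4 we shall use some standard facts about the regular cardinal $\kappa=\cont^+\ge\aleph_2$, all of which can be found in \cite[Chapter~8]{Je}. A \textit{club} is a closed, unbounded subset of $\kappa$, and a subset of $\kappa$ is \textit{stationary} if it meets every club. The ordinals below $\kappa$ of cofinality $\omega_1$ form a stationary set, and the limit points in $\kappa$ of an unbounded set form a club. The intersection of a stationary set with a club is stationary. If a stationary set is partitioned into at most $\cont$ pieces, then one of the pieces is stationary. Lastly, \textit{Fodor's lemma} says that, if $T$ is stationary and $r\colon T\to\kappa$ satisfies $r(\alpha)<\alpha$ for all $\alpha\in T$, then $r$ is constant on a stationary subset of $T$.

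\section{Proofs of Theorem \ref{main}(i) and Theorem \ref{free}}
\noindent
In the two lemmas of this section, $A$ is a unital Banach algebra which is not a PI-algebra, and $V$ is a closed, real-linear subspace of $A$ with $V+iV=A$. The plan is to choose a dense subset of $V$ one element at a time, in such a way that no relation is ever forced on the elements still to be chosen.

We treat two cases at once. In the \textit{monoid case}, $W(J)$ denotes the free monoid on letters $\xi_j$ $(j\in J)$, and, for $w\in W(J)$ and $a=(a_j)\in A^J$, we obtain $w(a)\in A$ by substituting $a_j$ for $\xi_j$. In the \textit{group case}, $W(J)$ denotes the free group on these letters, and we obtain $w(a)$ by substituting $\exp(ia_j)$ for $\xi_j$. In either case $w(a)$ depends continuously on finitely many coordinates of $a$. If these coordinates are entire functions of a complex variable, then so is $w(a)$.

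The first lemma detects linear dependence by means of a Capelli polynomial. This is a standard device in the theory of polynomial identities; see Bre\v{s}ar and Klep \cite{BK} for a closely related application. In the group case we also use a form of the Magnus--Fox expansion \cite{F}.

\begin{lemma}\label{indep}
Let $w_1,\ldots,w_m$ be distinct elements of $W(\{1,\ldots,n\})$. Then there exists $v\in V^n$ such that $w_1(v),\ldots,w_m(v)$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Let $f_k=w_k(X_1,\ldots,X_n)$, regarded as a formal power series in non-commuting variables. We first check that $f_1,\ldots,f_m$ are linearly independent. This is clear in the monoid case.

In the group case, suppose that there is a non-trivial linear relation, and consider only the words that occur in it with non-zero coefficient. Each has a reduced form $\xi_{j_1}^{n_1}\cdots\xi_{j_r}^{n_r}$, where $n_l\ne0$ and $j_l\ne j_{l+1}$. Fix an index sequence $(j_1,\ldots,j_r)$ of maximal length among these words; necessarily $r\ge1$. For $p\in\N^r$, the coefficient of $X_{j_1}^{p_1}\cdots X_{j_r}^{p_r}$ in the series of one of our words is zero unless that word has exactly this index sequence, in which case it equals $\prod_l(in_l)^{p_l}/p_l!$. We thus obtain a non-trivial linear relation among distinct semigroup homomorphisms $p\mapsto\prod_l n_l^{p_l}$ from $(\N^r,+)$ to $\C\setminus\{0\}$. This contradicts the linear independence of characters.

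Now take a further variable $Y$, and define
$$g=\sum_\pi\sgn(\pi)\,f_{\pi(1)}Yf_{\pi(2)}Y\cdots f_{\pi(m)}Y,$$
where $\pi$ runs through the permutations of $\{1,\ldots,m\}$. By linear independence, there are monomials $Q_1,\ldots,Q_m$ in $X_1,\ldots,X_n$ such that the matrix whose $(k,l)$-entry is the coefficient of $Q_l$ in $f_k$ is invertible. Its determinant is the coefficient of $Q_1YQ_2Y\cdots Q_mY$ in $g$. Hence at least one of the homogeneous components $g_0,g_1,\ldots$ of $g$ is a non-zero polynomial.

Suppose that the lemma fails. An alternating multilinear map vanishes on linearly dependent tuples, so for all $v\in V^n$, $y\in V$ and $t\in\R$ we have
$$0=\sum_\pi\sgn(\pi)\,w_{\pi(1)}(tv)(ty)\cdots w_{\pi(m)}(tv)(ty)=\sum_{d=0}^\infty t^dg_d(v,y),$$
the series being absolutely convergent. It follows that each $g_d$ vanishes on $V^{n+1}$. For $x,x'\in V^{n+1}$, the $A$-valued polynomial $z\mapsto g_d(x+zx')$ then vanishes on $\R$, and hence at $z=i$. Thus each $g_d$ vanishes on $A^{n+1}$, although $A$ is not a PI-algebra. This is a contradiction.
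\end{proof}

\begin{lemma}\label{family}
Suppose that $A$ has density at most $\lambda$, where $\aleph_0\le\lambda\le\cont$. Then there exists $h=(h_\alpha)_{\alpha<\lambda}\in V^\lambda$ such that $\{h_\alpha:\alpha<\lambda\}$ is dense in $V$ and the family $(w(h))_{w\in W(\lambda)}$ is linearly independent over $\C$.
\end{lemma}

\begin{proof}
Lemma \ref{indep} has only countably many instances. We can therefore fix a separable, closed, real-linear subspace $E$ of $V$ such that the tuple $v$ in that lemma can always be taken from $E^n$. Let $(U_\alpha)_{\alpha<\lambda}$ be a base for the topology of $V$ consisting of non-empty open sets.

For $\alpha\le\lambda$, call a family $(h_\beta)_{\beta<\alpha}$ in $V$ \textit{admissible} if, for each non-empty, finite set $D\subset W(\lambda)$, there exists $v\in V^\lambda$ such that
\begin{equation}\label{adm}
v_\beta=h_\beta\ \ (\beta<\alpha),\qquad v_\beta\in E\ \ (\beta\ge\alpha),\qquad (w(v))_{w\in D}\text{ is linearly independent}.
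\end{equation}
We shall choose $h_\alpha\in U_\alpha$ recursively, keeping every initial segment admissible. Admissibility at $\alpha=\lambda$ then proves the lemma.

The empty family is admissible by the choice of $E$. Suppose that $\alpha\le\lambda$ is a limit ordinal and that all shorter initial segments are admissible. Given $D$, take $\alpha'<\alpha$ such that no letter $\xi_\beta$ with $\alpha'\le\beta<\alpha$ occurs in $D$. Take $v$ satisfying \eqref{adm} for $\alpha'$, and replace $v_\beta$ by $h_\beta$ for $\alpha'\le\beta<\alpha$. The result satisfies \eqref{adm} for $\alpha$.

It remains to extend an admissible family $(h_\beta)_{\beta<\alpha}$, where $\alpha<\lambda$, by one term. Note that $\alpha+\omega\le\lambda$. Let $\mathcal D$ be the collection of non-empty, finite subsets of $W(\alpha+\omega)$, so that
$$|\mathcal D|=\max\{|\alpha|,\aleph_0\}<\cont.$$
It is enough to verify admissibility of the extended family for $D\in\mathcal D$, because the finitely many letters with index greater than $\alpha$ that occur in an arbitrary $D$ can be renamed.

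Pick $x\in U_\alpha$. By Lemma \ref{curve}, there is an entire function $\psi\colon\C\to A$ which maps $\R$ onto a dense subset of $E+\R x$. For $D=\{w_1,\ldots,w_m\}\in\mathcal D$, choose $v^D$ satisfying \eqref{adm}, and choose bounded linear functionals $\mu_1,\ldots,\mu_m$ on $A$ which are biorthogonal to $w_1(v^D),\ldots,w_m(v^D)$. For $a\in A$, let $v^D[a]$ be the result of replacing the coordinate $v^D_\alpha$ by $a$, and put
$$P_D(a)=\det\Bigl(\mu_l\bigl(w_k(v^D[a])\bigr)\Bigr)_{k,l=1}^m.$$
The function $P_D$ is continuous and takes the value $1$ at $v^D_\alpha\in E$. Consequently the entire function $P_D\circ\psi$ is not identically zero, and so it has only countably many zeros.

The union of these zero sets over $D\in\mathcal D$ has cardinality less than $\cont$. On the other hand, $\{t\in\R:\psi(t)\in U_\alpha\}$ is non-empty and open, and so it has cardinality $\cont$. We can thus find $t\in\R$ such that $h_\alpha=\psi(t)$ belongs to $U_\alpha$ and $P_D(h_\alpha)\ne0$ for all $D\in\mathcal D$. For each such $D$, the family $v^D[h_\alpha]$ satisfies \eqref{adm} for $\alpha+1$, as required.
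\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that (a) holds. By Lemma \ref{basic}(iii), $A$ is not a PI-algebra, so Lemma \ref{family} applies with $V$ the set of self-adjoint elements of $A$.

In the monoid case, $X_\alpha\mapsto h_\alpha$ defines an injective, unital *-homomorphism from $\C\langle X_\alpha:\alpha<\lambda\rangle$ to $A$ with dense range. By \eqref{iso}, this gives (b).

In the group case, $\xi_\alpha\mapsto\exp(ih_\alpha)$ defines an injective, unital *-homomorphism from $\C F_\lambda$ to $A$. The closure of its range contains $\exp(ix)$ for every $x\in V$. It therefore contains $x=\lim_{t\to0}(\exp(itx)-1)/(it)$ for every $x\in V$, and this gives (c).

Conversely, each of $\C S_\lambda$ and $\C F_\lambda$ has dimension $\lambda$ and contains a free algebra on infinitely many generators. Hence each of (b) and (c) implies that $A$ has density at most $\lambda$ and is not a PI-algebra. Now (a) follows from Lemma \ref{basic}(iii).
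\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (i)}]
If the given algebra $A$ is a PI-algebra, then $A$ itself is stably finite by Lemma \ref{basic}(ii). Otherwise, apply the monoid case of Lemma \ref{family} with $\lambda=\cont$, taking $V$ to be the self-adjoint part of $A$ for the first assertion and $V=A$ for the second. The unital algebra generated by the elements $h_\alpha$ is dense in $A$, and in the first case it is self-adjoint. It is free, and hence stably finite by Lemma \ref{basic}(i).
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}
\noindent
Our algebra will consist of functions on a set $\Omega$, each point of which is specified by three ordinals. In any dense subalgebra we shall find three elements, each of which restricts one of these ordinals, and whose product is supported at a single point. The combinatorial tools are Fodor's lemma and a fixed sequence of closed, cofinal sets of ordinals. Their use together is familiar from the theory of colourings of uncountable cardinals (see, \emph{e.g.}, \cite{T}).

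Let $\kappa=\cont^+$, and let $\Sigma$ be the set of ordinals below $\kappa$ of cofinality $\omega_1$. For each $\eta\in\Sigma$, fix a closed, cofinal subset $C_\eta$ of $\eta$ which has order type $\omega_1$ and contains $0$. Then
\begin{equation}\label{thin}
C_\eta\cap\beta\text{ is countable}\qquad(\beta<\eta).
\end{equation}
A \textit{gap} of $\eta$ is an interval $[\sigma,\tau)$, where $\sigma<\tau$ are consecutive elements of $C_\eta$. Distinct gaps of $\eta$ are disjoint. Set
$$\Omega=\{(I,\eta):\eta\in\Sigma,\ I\text{ is a gap of }\eta\}.$$
For $\alpha<\kappa$, let $p_\alpha$ and $q_\alpha$ be the indicator functions of the sets
$$\{(I,\eta)\in\Omega:\alpha\in I\}\qquad\text{and}\qquad\{(I,\eta)\in\Omega:\alpha=\eta\},$$
respectively. For $\zeta\in\Omega$, let $\chi_\zeta$ be the indicator function of $\{\zeta\}$.

Next, let $\mathcal T$ be the Toeplitz algebra, generated by the unilateral shift $s$, and let $Z=M_2(\mathcal T)$. The element
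$$u=\begin{pmatrix}1-ss^*&s\\ s^*&0\end{pmatrix}$$
is a self-adjoint unitary. Hence $M=M_2(\C1)$ and $N=\spn\{1,u\}$ are finite-dimensional, unital C*-subalgebras of $Z$. Fix a basis $f_1,\ldots,f_4$ of $M$ with $f_1=1$, and a basis $f_5,f_6$ of $N$. For $\alpha<\kappa$, define elements of the C*-algebra $\ell^\infty(\Omega,Z)$ by
$$c_{\alpha,j}=p_\alpha f_j\quad(1\le j\le4),\qquad c_{\alpha,j}=q_\alpha f_j\quad(j=5,6).$$
For $\Gamma\subset\kappa$, let $A_\Gamma$ be the closed, unital subalgebra generated by $\{c_{\alpha,j}:\alpha\in\Gamma,\ 1\le j\le6\}$. This is a C*-algebra because the span of the generators is self-adjoint. Our example is $A=A_\kappa$.

Each element of $A$ lies in $A_\Gamma$ for some countable set $\Gamma$. By inspecting the generators we also see that, for $a\in A_\Gamma$ and $(I,\eta)\in\Omega$,
\begin{equation}\label{values}
a(I,\eta)\in M\ \text{ if }\eta\notin\Gamma,\qquad\quad a(I,\eta)\in N\ \text{ if }I\cap\Gamma=\emptyset.
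\end{equation}

The next lemma is the point at which we need $\kappa$ to exceed $\cont$.

\begin{lemma}\label{homog}
Let $B$ be a dense subset of $A$, and let $\varepsilon>0$. Then there are a stationary set $T\subset\Sigma$, countable subsets $\Delta$ and $\Gamma_\alpha$ $(\alpha\in T)$ of $\kappa$, and elements $b_{\alpha,j}\in B\cap A_{\Delta\cup\Gamma_\alpha}$ such that the following hold for all $\alpha<\beta$ in $T$ and $1\le j\le6$:
\begin{enumerate}
\item[{\rm (i)}] $\|b_{\alpha,j}-c_{\alpha,j}\|<\varepsilon$;
\item[{\rm (ii)}] $\Delta\subset[0,\alpha)$ and $\alpha\in\Gamma_\alpha\subset[\alpha,\beta)$;
\item[{\rm (iii)}] $b_{\alpha,j}(I,\eta)=b_{\beta,j}(I,\eta)$ for every $(I,\eta)\in\Omega$ such that $\eta\notin\Gamma_\alpha\cup\Gamma_\beta$ and $\Gamma_\alpha\cup\Gamma_\beta$ is either contained in $I$ or disjoint from $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\alpha\in\Sigma$, choose $b_{\alpha,1},\ldots,b_{\alpha,6}\in B$ satisfying (i), and a countable set $\Lambda_\alpha\subset\kappa$ containing $\alpha$ such that these six elements lie in $A_{\Lambda_\alpha}$. Put $\Gamma_\alpha=\Lambda_\alpha\cap[\alpha,\kappa)$.

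Since $\alpha$ has uncountable cofinality, $\sup(\Lambda_\alpha\cap\alpha)<\alpha$. By Fodor's lemma, this supremum has a constant value $\rho$ on a stationary set. There are at most $\cont^{\aleph_0}=\cont$ countable subsets of $\rho+1$, and at most $\cont$ countable ordinals. Hence there is a stationary set $T_0\subset\Sigma$ on which $\Lambda_\alpha\cap\alpha$ is a fixed set $\Delta$ and $\Lambda_\alpha$ has a fixed order type $\theta$. For $\alpha\in T_0$, let $\pi_\alpha\colon\theta\to\Lambda_\alpha$ be the increasing bijection.

For each $\alpha\in T_0$ there are polynomials $P_{j,n}$ $(1\le j\le6,\ n\in\N)$ in non-commuting variables indexed by $\theta\times\{1,\ldots,6\}$ such that
\begin{equation}\label{limit}
b_{\alpha,j}=\lim_{n\to\infty}P_{j,n}\bigl((c_{\pi_\alpha(\nu),k})_{\nu<\theta,\ 1\le k\le6}\bigr)\qquad(1\le j\le6).
\end{equation}
There are only $\cont$ possible arrays $(P_{j,n})$, so a single array works for all $\alpha$ in some stationary set $T_1\subset T_0$. Let $T$ be the intersection of $T_1$ with the club
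$$\{\beta<\kappa:\Lambda_\alpha\subset\beta\text{ for all }\alpha\in\Sigma\cap\beta\}.$$
Then (ii) holds.

Let $\alpha$, $\beta$ and $(I,\eta)$ be as in (iii), and let $\nu<\theta$. As $\Delta$ is an initial segment of both $\Lambda_\alpha$ and $\Lambda_\beta$, either $\pi_\alpha(\nu)=\pi_\beta(\nu)\in\Delta$, or else $\pi_\alpha(\nu)\in\Gamma_\alpha$ and $\pi_\beta(\nu)\in\Gamma_\beta$. In the latter case neither ordinal equals $\eta$, and $I$ contains both of them or neither. So in both cases $c_{\pi_\alpha(\nu),k}$ and $c_{\pi_\beta(\nu),k}$ agree at $(I,\eta)$ for every $k$. Evaluating \eqref{limit} at $(I,\eta)$ gives (iii).
\end{proof}

\begin{lemma}\label{point}
Let $B$ be a dense subalgebra of $A$. Then there exists $\zeta\in\Omega$ such that $\chi_\zeta fg\in B$ for all $f\in M$ and $g\in N$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1/2)$ so small that our bases of $M$ and $N$ remain bases whenever each of their members is moved, within $M$ or $N$ respectively, by less than $2\varepsilon$. Apply Lemma \ref{homog} with this $\varepsilon$.

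We begin by choosing $\zeta$. Let $T'$ consist of those elements of $T$ which are limit points of $T$. This set is stationary, and hence unbounded, so there exists $\delta\in T$ which is a limit point of $T'$. Take $\delta'\in T$ with $\delta'>\delta$. Every element of $\Gamma_\delta\cup\Gamma_{\delta'}$ other than $\delta$ is greater than $\delta$, so \eqref{thin} shows that
$$R=\bigcup\bigl\{C_\eta\cap\delta:\eta\in\Sigma\cap(\Gamma_\delta\cup\Gamma_{\delta'}),\ \eta\ne\delta\bigr\}$$
is countable. Since $\delta$ has cofinality $\omega_1$, there exists $\alpha_1\in T\cap\delta$ greater than every element of $R$.

Next take $\gamma\in T'\cap\delta$ so large that $C_\delta$ meets the interval $(\alpha_1,\gamma)$, and put $\sigma_0=\sup(C_\delta\cap\gamma)$. Then $\sigma_0>\alpha_1$, and $\sigma_0\in C_\delta$ because $C_\delta$ is closed. Moreover $\sigma_0<\gamma$, by \eqref{thin} and the fact that $\gamma$ has cofinality $\omega_1$. Let $\tau_0$ be the successor of $\sigma_0$ in $C_\delta$, so that $\tau_0\ge\gamma$, and set
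$$I_0=[\sigma_0,\tau_0),\qquad\zeta=(I_0,\delta)\in\Omega.$$
Both $\gamma$ and $\delta$ are limit points of $T$, so we can choose $\alpha_2,\alpha_3,\alpha_4\in T$ with
\begin{equation}\label{order}
\alpha_1<\sigma_0<\alpha_2<\alpha_3<\gamma\le\tau_0<\alpha_4<\delta<\delta'.
\end{equation}
For $1\le j\le4$ and $k=5,6$, define elements of $B$ by
$$x_j=b_{\alpha_2,j}-b_{\alpha_1,j},\qquad y=b_{\alpha_3,1}-b_{\alpha_4,1},\qquad z_k=b_{\delta,k}-b_{\delta',k}.$$

We claim that each product $x_jyz_k$ vanishes on $\Omega\setminus\{\zeta\}$. Let $J_1$, $J_2$ and $J_3$ be the smallest intervals of ordinals containing
$$\Gamma_{\alpha_1}\cup\Gamma_{\alpha_2},\qquad\Gamma_{\alpha_3}\cup\Gamma_{\alpha_4}\qquad\text{and}\qquad\Gamma_\delta\cup\Gamma_{\delta'},$$
respectively. By Lemma \ref{homog}(ii),
$$J_1\subset[\alpha_1,\alpha_3),\qquad J_2\subset[\alpha_3,\delta),\qquad J_3\subset[\delta,\kappa).$$
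Suppose that $x_jyz_k$ is non-zero at $(I,\eta)\in\Omega$, where $I=[\sigma,\tau)$. Then all three factors are non-zero there. An interval which contains neither $\sigma$ nor $\tau$ is either contained in $I$ or disjoint from $I$. Hence, by Lemma \ref{homog}(iii), each of $J_1$, $J_2$ and $J_3$ contains at least one of $\sigma$, $\tau$ and $\eta$. Since $\sigma<\tau<\eta$, we must have $\sigma\in J_1$, $\tau\in J_2$ and $\eta\in J_3$. In particular,
\begin{equation}\label{ends}
\alpha_1\le\sigma<\alpha_3\le\tau<\delta.
\end{equation}
Thus $I$ is disjoint from $\Gamma_\delta\cup\Gamma_{\delta'}$. As $z_k(I,\eta)\ne0$, a second application of Lemma \ref{homog}(iii) gives $\eta\in\Gamma_\delta\cup\Gamma_{\delta'}$. Now $\sigma\in C_\eta\cap\delta$, whereas $\sigma\notin R$ because $\sigma\ge\alpha_1$. By the definition of $R$, this forces $\eta=\delta$. By \eqref{order} we have $\alpha_3\notin C_\delta$, so $\alpha_3\ne\tau$, and \eqref{ends} shows that $\alpha_3\in I$. The gaps $I$ and $I_0$ of $\delta$ both contain $\alpha_3$, so they are equal. This proves the claim.

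It remains to examine the values at $\zeta$. The sets $\Delta\cup\Gamma_{\alpha_l}$ $(1\le l\le4)$ do not contain $\delta$, and $\Delta\cup\Gamma_\delta\cup\Gamma_{\delta'}$ is disjoint from $I_0$. By \eqref{values}, it follows that $x_j(\zeta),y(\zeta)\in M$ and $z_k(\zeta)\in N$. From \eqref{order} we have
$$p_{\alpha_2}(\zeta)=p_{\alpha_3}(\zeta)=q_\delta(\zeta)=1,\qquad p_{\alpha_1}(\zeta)=p_{\alpha_4}(\zeta)=q_{\delta'}(\zeta)=0,$$
and so Lemma \ref{homog}(i) gives
$$\|x_j(\zeta)-f_j\|<2\varepsilon,\qquad\|y(\zeta)-1\|<2\varepsilon,\qquad\|z_k(\zeta)-f_k\|<2\varepsilon.$$
By the choice of $\varepsilon$, the element $y(\zeta)$ is invertible in $M$, the four elements $x_j(\zeta)y(\zeta)$ form a basis of $M$, and the two elements $z_k(\zeta)$ form a basis of $N$. By the claim,
$$\chi_\zeta\,x_j(\zeta)y(\zeta)z_k(\zeta)=x_jyz_k\in B\qquad(1\le j\le4,\ k=5,6).$$
The lemma follows on taking linear combinations.
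\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (ii)}]
The C*-algebra $A$ is generated by at most $\kappa$ elements, and it contains the $\kappa$ non-zero, mutually orthogonal projections $q_\eta1$ $(\eta\in\Sigma)$. Its density is therefore $\kappa=\cont^+$. The generators have finite range, so $A$ is a C*-subalgebra of the type~I C*-algebra $\ell^\infty(\Omega)\otimes M_2(\mathcal T)$. Since C*-subalgebras of type~I C*-algebras are of type~I (see \cite[4.3.5]{D}), so is $A$.

Let $B$ be a dense, unital subalgebra of $A$, and take $\zeta$ as in Lemma \ref{point}. Both $M$ and $N$ contain the identity of $Z$, so $B$ contains $\chi_\zeta u$ and $\chi_\zeta e_{jk}$ $(j,k=1,2)$, where the $e_{jk}$ are the standard matrix units of $M$. Hence $B$ contains both
$$v=1+\chi_\zeta(e_{11}ue_{21}-e_{11})\qquad\text{and}\qquad v^*=1+\chi_\zeta(e_{12}ue_{11}-e_{11}).$$
The function $v$ takes the value $\operatorname{diag}(s,1)$ at $\zeta$, and the value $1$ at every other point. Therefore $v^*v=1\ne vv^*$, and $B$ is infinite.
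\end{proof}

\end{document}
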